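# Resonance positions, period adding and the inverse-period law in groundwater-dependent plant ecosystems

Claude

*Autonomous unpublished manuscript*

## Abstract

Vibrational resonance in two models of plants coupled to a biharmonically oscillating water table has been known only from simulation. We give proofs and formulas. For the single species model we find the response amplitude in the limit of a weak signal and a fast vibration. At the standard parameter values there are at least three resonances for every signal frequency, and the limiting positions of two of them do not depend on that frequency. The two species delay model is treated without averaging. For large delay $\tau$ its pulses are separated by $2\tau+2\ln\tau+\ln\ln\tau+O(1)$, and every large multiple $nT$ of the signal period occurs as a period. In an explicit parameter range there are infinitely many phase-locked intervals of $\tau$, on which we obtain the response amplitude to leading order $1/n$. The even and odd intervals form two sequences, which exchange dominance infinitely often.

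## 1. Introduction

Environmental drivers act on several time scales at once. When an ecosystem has tolerance thresholds, a fast fluctuation can change its response to a slow one. Plants that draw on groundwater are a natural example, because they tolerate only a limited range of water table depths and also alter that depth.

Ridolfi et al. (2006, 2007) described this feedback by a bistable model for one species and an excitable model for two. Borgogno et al. (2012) found stochastic and coherence resonance in these models. Jeevarathinam et al. (2013), hereafter JRS, replaced the noise by a fast periodic oscillation and observed vibrational resonance in the sense of Landa and McClintock (2000). Their simulations showed three peaks for one species. For two species they showed a response inversely proportional to the period of the biomass, and two decaying sequences of resonance intervals in the delay, with periods $2T,3T,4T,\dots$

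JRS identified the thresholds as an obstacle to the usual theory (Blekhman and Landa, 2004). The review of Yang et al. (2024) lists the first model among its bistable examples. We know of no analytical treatment of these resonances in either model.

Several of our tools have precedents. Smoothing a threshold by a fast signal is the principle of dither (Zames and Shneydor, 1976; Iannelli et al., 2006). Oscillations with period near $2\tau$ are classical for delayed negative feedback (Mallet-Paret and Nussbaum, 1986). Delay equations with step nonlinearities have been solved piecewise by an der Heiden and Mackey (1982) and, with periodic forcing, by Bolduc-St-Aubin and Humphries (2025). Locking through the first passage of a modulated threshold is familiar from integrate-and-fire models (Keener et al., 1981).

In the present work we prove the multiple resonance of the first model and locate two of its peaks (Theorems 1 and 2). For the second model we prove period adding for all large periods and find its logarithmic corrections (Theorem 4). We then derive the resonance intervals and their amplitudes (Theorem 5). All new numerical values are evaluations of the displayed formulas.

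Throughout, the water table is driven by
$$F(t)=f\cos\omega t+g\cos\Omega t,\qquad \Omega=N\omega,\qquad T=2\pi/\omega,$$
with $f,g>0$ and an integer $N\ge2$. The response amplitude of a biomass $V$ is
$$Q=\limsup_{t\to\infty}\frac{2}{ft}\left|\int_0^tV(s)e^{-i\omega s}\,ds\right|.$$

## 2. Resonance in the single species model

### 2.1. The model

The biomass obeys
$$\dot V=V\,[K(d)-V],\qquad d=d_0+\beta V+F(t).\tag{1}$$
Here $K(d)=a(d-d_{\rm inf})(d_{\rm sup}-d)$ for $d_{\rm inf}<d<d_{\rm sup}$, and $K=0$ otherwise. We start from full vegetation, $V(0)\ge\max K$. The time-$T$ map is increasing, so the solution tends to the largest $T$-periodic solution $V_f$.

Define
$$\bar K(d)=\frac1\pi\int_0^\pi K(d+g\cos\theta)\,d\theta .$$
This function is $C^1$. Let $V^*$ be the largest root of $V=\bar K(d_0+\beta V)$, and put $p=\beta\bar K'(d_0+\beta V^*)$.

### 2.2. Response to a weak signal

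**Theorem 1.** *Let $f\to0$ and $N\to\infty$, at unrelated rates, with the other parameters fixed. If $V^*>0$ and $p<1$, then*
$$Q\to Q_0=\frac{V^*|p|}{\beta\sqrt{\omega^2+V^{*2}(1-p)^2}}.\tag{2}$$
*If $V^*=0$ and $d_0+g<d_{\rm inf}$, then eventually $Q=0$.*

*Proof.* Equation (1) is Lipschitz in $V$. By the averaging theorem (Sanders et al., 2007), its solutions converge uniformly on $[0,T]$ to those of $\dot V=V[\bar K(d_0+\beta V)-V]$. Every limit of periodic solutions is therefore an equilibrium, and so is at most $V^*$.

In the second case this gives $V_f\to0$. Eventually $K=0$ along $V_f$, which forces $V_f\equiv0$.

In the first case the averaged time-$T$ map moves $V^*-\delta$ strictly upwards for small $\delta>0$. Eventually the true map does too, so $V_f\to V^*$ uniformly. The same holds for the solution $V_0$ at $f=0$. By maximality $V_0$ has period $2\pi/\Omega$, so it has no Fourier component at $\omega$.

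Put $\xi=f^{-1}\ln(V_f/V_0)$. Then $V_f-V_0=f\nu\xi$, where $\nu$ is the logarithmic mean of $V_f$ and $V_0$. We have exactly
$$\dot\xi=-\nu(1-\beta\kappa)\,\xi+\kappa\cos\omega t,$$
where $\kappa(t)$ is the mean of $K'$ between the depths belonging to the two solutions.

Now $\nu\to V^*$ uniformly. The function $K'$ is bounded and has only two jumps. The depth $d_0+\beta V^*+g\cos\Omega t$ spends a fraction $O(\sqrt\eta)$ of the time within $\eta$ of them, uniformly in $N$. Hence $\kappa-K'(d_0+\beta V^*+g\cos\Omega t)\to0$ in $L^1(0,T)$, and $\kappa\to p/\beta$ weakly.

Since $V^*(1-p)>0$, the variation of constants formula shows that $\xi$ converges uniformly to the periodic solution of
$$\dot\xi=-V^*(1-p)\xi+(p/\beta)\cos\omega t .$$
The amplitude of $V^*\xi$ is (2). ∎

### 2.3. Multiple resonance

We now use the values of JRS: $d_0=\beta=0.5$, $a=26$, $d_{\rm inf}=0.6$, $d_{\rm sup}=0.9$. We say that $Q$ has *at least three resonances* if there are seven increasing values of $g$ such that $Q$ at the second, fourth and sixth exceeds $Q$ at both neighbouring values.

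**Theorem 2.** *For every $\omega>0$ the following hold.*

*(a) $Q_0$ vanishes at $g_1\approx0.0809$, on $(g_F,0.1]$ where $g_F\approx0.0975$, and at a point $g_2\approx0.22$. It is positive just above $g=0.1$ and tends to zero as $g\to\infty$.*

*(b) $Q_0$ has a strict local maximum of height $11/(13\omega)$ at $g_F$, and a strict local maximum with a cusp at a point $g_3\approx0.324$. None of these positions depends on $\omega$.*

*(c) For all sufficiently small $f$ and large $N$, the response $Q$ of (1) has at least three resonances.*

*Proof.* Put $\gamma=g/0.15$, $h=5/3$, $\mu=1.95$ and $V=0.3(h-v)$. Let
$$k_\gamma(v)=\frac1\pi\int_0^\pi\big[1-(v-\gamma\cos\theta)^2\big]_+d\theta,\qquad H(v)=v+\mu k_\gamma(v).$$
Then $V^*$ corresponds to the smallest root of $H(v)=h$, and $p=-\mu k_\gamma'(v)$.

The function $k_\gamma$ is even. For $v\ge0$ it vanishes if $v\ge1+\gamma$, and otherwise there are three cases.

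- If $v+\gamma\le1$, then $k_\gamma=1-v^2-\gamma^2/2$.
- If $\gamma>1+v$, then $k_\gamma=\pi^{-1}\int_{-1}^1(1-y^2)[\gamma^2-(v-y)^2]^{-1/2}dy$. This is even and convex in $v$, so $k'_\gamma\ge0$.
- In the remaining case write $v=1+\gamma\cos\alpha$. Put $P=\sin\alpha-\alpha\cos\alpha$ and $R=\alpha(\frac12+\cos^2\alpha)-\frac34\sin2\alpha$. Then
$$k_\gamma=\frac{2\gamma P-\gamma^2R}{\pi},\qquad k_\gamma'=\frac2\pi(\gamma P-\alpha),\qquad k_\gamma''=\frac2\pi\Big(\frac1{\gamma\sin\alpha}-\alpha\Big).\tag{3}$$

We have $P\le\alpha^2/2\le\alpha$ for $\alpha\le2$, and $P\le1+\alpha$ always. So $P\le3\alpha/2$. For $\gamma\le2/3$ it follows that $k_\gamma$ decreases in $|v|$, and $H$ increases on $v\le0$.

Scaling $v$ and $\gamma$ together shows that $\max_v k_\gamma$ does not increase with $\gamma$. For $\gamma\ge2/3$ we therefore have $H\le7\mu/9<h$ on $v\le0$, so all roots are positive.

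*The first peak.* Define $\gamma_F^2=2(\mu+1/(4\mu)-h)/\mu$, so that $\gamma_F\approx0.6497$. For $\gamma\le\gamma_F$ the smallest root is
$$v=\frac1{2\mu}-\sqrt{(\gamma_F^2-\gamma^2)/2}.$$
It satisfies $|v|+\gamma<1$, so $p=2\mu v$. Thus $p=0$ at $\gamma^2=2(1-h/\mu)$, which gives $g_1$.

Between $g_1$ and $g_F=0.15\gamma_F$, both $p$ and $V^*p\propto(h-v)v$ increase, and $p$ reaches $1$. Since
$$Q_0^{-2}=\beta^2\big[\omega^2/(V^*p)^2+(1/p-1)^2\big],\tag{4}$$
$Q_0$ increases to $V^*/(\beta\omega)=11/(13\omega)$.

*The gap.* Let $\gamma_F<\gamma\le2/3$. We show that $H(v)<h$ for all $v<h$. For $v\le1-\gamma$ this follows from the definition of $\gamma_F$. For $v\ge1+\gamma$ we have $H=v$. For the values in between, note that
$$H(1-\gamma)=1+2.9\gamma-2.925\gamma^2<1.651,\qquad H(1)=1+\mu(2\gamma/\pi-\gamma^2/4)<1.611 .$$
The inequality $\sec x\ge1+x^2/2$ gives $1/\sin\alpha-\gamma\alpha\ge1-\pi/3-2/9>-0.27$. For $\alpha\le\pi/2$ the same quantity exceeds $-0.05$. Using these bounds on $k_\gamma''$ to compare $H$ with its chords, we get for $0\le s<1$
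$$H(1-\gamma+\gamma s)\le1.651-0.04s+0.112\,s(1-s)<1.663,$$
$$H(1+\gamma s)\le1.611(1-s)+hs+0.021\,s(1-s)<h .$$
So $V^*=0$ on $(g_F,0.1]$.

For $\gamma$ slightly above $2/3$ we have $H(h)>h$. By compactness all roots are then close to $h$, with $\alpha$ small and positive. Hence $V^*>0$, $0<p<1$ and $Q_0>0$.

*The zero $g_2$.* The maximum of $\alpha-P$ on $[0,\pi]$ is attained at $\alpha\approx1.114$, where $\alpha\sin\alpha=1$, and is less than $0.71$. So for $\gamma\ge1$ we have $-\mu k_\gamma'<0.89$ on $v\ge0$. The root is then unique, lies below $h$, and is $C^1$ in $\gamma$.

By (3), $k_\gamma'=0$ on the curve $\gamma=\alpha/P$, $v=1+\gamma\cos\alpha$. On this curve $H\approx1.684$ at $\alpha=1.63$ and $H\approx1.646$ at $\alpha=1.67$. Thus $p=0$ at some $g_2\in(0.215,0.224)$.

*The cusp.* On the line $v=\gamma-1$, formula (3) gives $H\approx1.658$ at $\gamma=2.15$ and $H\approx1.675$ at $\gamma=2.17$. The root therefore meets this line at some $\gamma_3$ between these values. Set $g_3=0.15\gamma_3$. On this segment, from the side where (3) holds,
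$$0.26<k_\gamma'<0.27,\qquad -0.66<k_\gamma''<0,\qquad \partial_\gamma k_\gamma'=\tfrac2\pi\big(\sin\alpha-\gamma^{-1}\cot\alpha\big)>0.6,$$
$$\partial_\gamma k_\gamma=\tfrac2\pi\big[v\sin\alpha-\gamma(\tfrac\alpha2+\tfrac14\sin2\alpha)\big]\in(-0.35,-0.34).$$
It follows that $0<dv/d\gamma<0.46$. Just below $\gamma_3$ we then have $p<0$, $d\ln|p|/d\gamma>1.09$ and $d\ln V^*/d\gamma>-0.94$. By (4), $Q_0$ is increasing there.

Just above $\gamma_3$ we have $\gamma>1+v$. The expression for $k_\gamma'$ in (3) then acquires the extra term
$$\frac2\pi\int_0^{\theta_0}(v-\gamma\cos\theta)\,d\theta\sim-\frac2\pi\theta_0,\qquad \cos\theta_0=\frac{1+v}\gamma .$$
Since $\theta_0$ is of order $\sqrt{\gamma-\gamma_3}$ and $V^*$ is $C^1$, $Q_0$ falls with infinite slope.

*The tail and part (c).* As $g\to\infty$, we have $V^*\le\max\bar K\to0$ and $|p|\le2\mu$, so $Q_0\to0$. For (c), apply Theorem 1 at seven points: $g_1$, a point just below $g_F$, a point of $(g_F,0.1)$, a point just above $0.1$, $g_2$, $g_3$, and a sufficiently large $g$. ∎

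The first peak is a fold of the vegetated state. The second lies on the branch that appears once the vibration lets plants colonize bare ground. The third occurs when the vibration first sweeps the entire tolerated range of depths.

JRS used $f=0.08$, which is not small. Even so, their minimum near $g=0.23$ and their third peak at $0.312$ are close to $g_2$ and $g_3$.

## 3. Resonance in the two species model

### 3.1. The model

With the vegetation parameters of JRS, the equations are
$$\dot A=A(\chi_A-A),\qquad \dot B=B\,[\chi_B-A(t-\tau)-B],\tag{5}$$
$$d=1+S+F(t),\qquad S=0.51A+0.9B .$$
Here $\chi_A$ is the indicator of $1.5<d<2.5$, and $\chi_B$ is the indicator of $0.5<d<2$. At a threshold they may take any value in $[0,1]$ (Filippov, 1988). Solutions need not be unique, and our estimates hold for all of them.

Put $\varepsilon=f+g$ and $q=\pi^{-1}\arccos[(f+0.01)/g]$. We assume
$$g>f+0.01,\qquad \varepsilon<\tfrac14,\qquad 0.51(1-q)+\varepsilon<0.5.\tag{H}$$
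This holds whenever $f\le0.005$ and $0.016\le g\le0.22$. To check it, use monotonicity separately on the ranges of $g$ divided at $0.04$ and $0.15$.

The region $0<A<1$ is invariant. Two further barriers will be used.

- Near $S=5/4$ we have $\chi_B=0$, and $\dot S\le0.51/4-0.9B^2<0$. So $S\le5/4$ persists.
- Near $S=3/4$ we have $\chi_A=\chi_B=1$, and at this level $B<5/6$. So $S\ge3/4$ persists as long as $A(t-\tau)\le1/6$.

Between these barriers $\chi_A=1$. There $A$ is exactly a translate of $\ell(x)=1/(1+e^{-x})$.

We say that a solution is in the *state* $(u,\sigma)$ if, at the time $t_1=u+\tau-\ln5$,
$$A(t)=\ell(t-u)\ \text{ on }[t_1-\tau,t_1],\qquad S(t_1)=\sigma\in[\tfrac34,\tfrac54].$$
These two numbers specify the full initial data at $t_1$.

By the barriers, every solution with
$$0<A\le\tfrac16\ \text{ on }[-\tau,0],\qquad \tfrac34\le S(0)\le\tfrac54\tag{6}$$
reaches such a state, with $u=\ln(1/A(0)-1)$. These data include every small invasion of $A$ into a stand of $B$.

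Below, $O(1)$ and $o(1)$ refer to $\tau\to\infty$ at fixed forcing. They are uniform over all states and solutions. We write
$$\Lambda(\tau)=2\ln\tau+\ln\ln\tau,\qquad z_\pm=\ln\frac{0.5\pm\varepsilon}{0.4\mp\varepsilon},\qquad \Delta=\frac{2\pi}\Omega .$$

### 3.2. Pulse trains and period adding

**Lemma 3.** *Assume (H). There is a constant $L$ such that, for large $\tau$, every solution in a state $(u,\sigma)$ returns to a state $(u',\sigma')$ with*
$$u'=t_*+\tau+\Lambda(\tau)+z+o(1),\qquad t_*=t_1+\int_{t_1}^{t_1+L}\chi_A\,dt,\qquad z\in[z_-,z_+].\tag{7}$$
*After $t_1+L$ the biomass $A$ obeys $\dot A=-A^2$ until it is $O(1/\tau)$. It then passes through an interval of bounded length on which $A=O(1/\tau)$, and afterwards equals $\ell(t-u')$ up to the return.*

*Proof. Step 1: decline of $B$.* Put $\psi=u+\tau$, $x=t-\psi$ and $Y=1/B$. On $[t_1,t_1+\tau]$ the delayed term is $\ell(x)$. The function $C=\ell(x)Y-\ln(1+e^x)$ satisfies
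$$\dot C=\ell(x)(1-\chi_B)Y\ge0 .$$
At $t_1$ we have $1.2\le Y\le3.75$, so $0\le C\le0.45$.

The function $C$ can grow only when $\chi_B<1$, which requires $Y\le Y_+=0.9/(0.49-\varepsilon)$. At such times
$$C\le\max_{0<y<1}\,[yY_++\ln(1-y)]=Y_+-1-\ln Y_+ .$$
Consequently
$$Y=(1+e^{-x})\,[\ln(1+e^x)+C],\qquad 0\le C\le1.5,\tag{8}$$
and $C\le0.45$ if $\varepsilon\le0.055$. In particular $Y\ge x$ and $Y(t_1+\tau)=\tau+O(1)$.

*Step 2: collapse of $A$.* By (H) we can choose $q'\in(0,q)$ and $\eta>0$ such that
$$0.01+0.9\eta+f<g\cos\pi q',\qquad 0.51(1-q')+0.9\eta+\varepsilon<0.5 .$$
Once $x\ge1/\eta$ we have $B\le\eta$. The first inequality then gives $\chi_A=0$ on an interval of length $q'\Delta$ in every fast period.

The function $X=1/A$ obeys $\dot X=1-\chi_AX$. Its values at the ends of successive such intervals satisfy
$$X_{j+1}-1\ge e^{-(1-q')\Delta}(X_j-1)+q'\Delta .$$
The fixed point of this recursion for $X-1$ exceeds $q'/(1-q')$. So $A<1-q'$ after a bounded number of periods. From then on the second inequality keeps $d<1.5$.

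Thus $\chi_A=0$ on $[t_1+L,t_1+\tau]$ for a fixed $L$. There $X=t-t_1+O(1)$.

*Step 3: recovery of $B$.* Put $\rho=t-t_1-\tau\ge0$. Until $S$ reaches $3/4$ we have $\chi_B=1$, so
$$Y=\frac{\tau+O(1)+\int_0^\rho E}{E(\rho)},\qquad E(\rho)=\exp\int_0^\rho[1-A(t_1+y)]\,dy .$$
Integrating $(\ln A)^{\textstyle\cdot}=\chi_A-A$ gives, for $L\le\rho\le\tau$,
$$E(\rho)=e^{\rho-(t_*-t_1)}A(t_1+\rho)/A(t_1).$$
For $\rho\le\frac12\ln\tau$, the bound $E\le e^\rho$ shows that $B=o(1)$. For $\frac12\ln\tau\le\rho\le2\ln\tau$ we have $E'/E\to1$, and hence
$$Y=1+o(1)+(1+o(1))\frac{\rho}{\ln\tau}\,e^{-(t-t_B)},\qquad t_B=t_*+\tau+\ln\tau+\ln\ln\tau .$$
Therefore $B=\ell(t-t_B)+o(1)$ uniformly, until $S$ reaches $3/4$. This happens at a time $t_2\le t_B+\ln5+o(1)$.

*Step 4: recovery of $A$.* We have $0.9\,\ell(z_\pm)=0.5\pm\varepsilon$ and $z_+<\ln5$. So $\chi_A$ stays zero until $t_B+z_--o(1)$, when $X=\tau+O(\ln\tau)$. During the bounded time remaining before $t_2$ we have $A=O(1/\tau)$. From $t_B+z_++o(1)$ onwards, $\chi_A=1$.

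Consider the quantity $t+\ln(X-1)$. Its derivative is $(1-\chi_A)X/(X-1)$. So at $t_2$ it has a value
$$u'\in t_B+\ln\tau+[z_-,z_+]+o(1),$$
which is (7).

Finally, $A\le1/6$ on $[t_2-\tau,u'-\ln5]$. The barriers therefore keep $S\in[\frac34,\frac54]$ and $A=\ell(t-u')$ from $t_2$ until $u'+\tau-\ln5$. ∎

**Theorem 4.** *Assume (H).*

*(a) For large $\tau$, every solution with data (6) is an infinite train of pulses. Its rise times $u_j$ and the response $Q_A$ of species $A$ satisfy*
$$u_{j+1}-u_j=2\tau+2\ln\tau+\ln\ln\tau+O(1),\qquad Q_A\le\frac{L+3}{f\omega\tau}.$$

*(b) For every sufficiently large integer $n$ there is a delay*
$$\tau_n=\tfrac12nT-\ln n-\tfrac12\ln\ln n+O(1)$$
*at which (5) has a solution of minimal period $nT$, with one pulse per period.*

*Proof.* (a) Iterate Lemma 3, using $t_*=u+\tau+O(1)$. Since $|\dot A|\le1$, the total variation of $A$ in one cycle is at most $L+2+o(1)$. Each cycle lasts longer than $2\tau$. An integration by parts in the definition of $Q_A$ gives the bound.

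(b) Replace the jumps of $\chi_A$ and $\chi_B$ by Lipschitz ramps of width $\delta\le e^{-\tau}$. This shifts thresholds by $o(1)$, so Lemma 3 holds uniformly in $\delta$. Solutions are now unique. The pair $(u',\sigma')$ is continuous in $(u,\sigma,\tau)$, since $u'=t+\ln(X-1)$ at $t=t_1+3\tau/2$.

Fix $u$, and consider the map
$$(\tau,\sigma)\mapsto(u'-u-nT,\ \sigma'-\sigma).$$
Take $\sigma\in[\frac34,\frac54]$, and take $\tau$ within a large fixed distance of the root of $2\tau+\Lambda(\tau)=nT$. The first component has opposite signs at the two ends of the $\tau$ interval. The second has opposite signs, in the weak sense, at the two ends of the $\sigma$ interval. By the Poincaré–Miranda theorem, a continuous map of a rectangle with these sign properties has a zero. Since $F$ is $T$-periodic, the zero gives an $nT$-periodic solution.

Now let $\delta\to0$. Along a subsequence the delays converge, the solutions converge uniformly, and the switching functions converge weakly to admissible ones. The limit solves (5) and returns from a state $(u,\sigma)$ to $(u+nT,\sigma)$. It has one pulse in that time, so the period is minimal. ∎

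Theorem 4 includes the values $f=0.005$, $g=0.1$, $\omega=0.5$, $\Omega=5$ at which JRS observed period adding.

### 3.3. Resonance intervals of the time-delay

For smaller $g$ the collapse of $A$ is a single switch, pinned to one trough of the water table depth. This yields both locking and a formula for $Q_A$. The Fourier transforms of the rate of rise and the rate of decay of a pulse are
$$U=\int_{-\infty}^\infty\ell'(x)e^{-i\omega x}dx=\frac{\pi\omega}{\sinh\pi\omega},\qquad D=\int_0^\infty\frac{e^{-i\omega x}}{(1+x)^2}\,dx .$$

**Theorem 5.** *Let $f\le0.005$, $0.016\le g\le0.05$ and $1\le\Omega\le5$. There are a constant $c$ and an interval $J$ of positive length such that the following hold for all large $n$ and all $\tau$ in*
$$I_n=\{\tau:\ c\le2\tau+\Lambda(\tau)-nT\le c+\tfrac16\}.$$

*(a) Every solution in a state with $u_0+\tau\in J$ is phase-locked, in the sense that $u_j+\tau\in J+jnT$ for all $j$. At least one of these solutions has minimal period $nT$.*

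*(b) Each such periodic solution satisfies, for some $z\in[z_-,z_+]$,*
$$Q_A=\frac{1}{\pi nf}\Big(\big|U-D\,e^{i\omega(\tau+\Lambda(\tau)+z)}\big|+o(1)\Big).\tag{9}$$

*(c) There are arbitrarily long runs of consecutive $n$ in which $nQ_A$ is larger for every odd $n$ than for every even $n$. There are also arbitrarily long runs in which the reverse holds.*

The length of $I_n$ tends to $1/12$. The interval $I_{n+2}$ is displaced from $I_n$ by $T+o(1)$.

*Proof. Step 1: the threshold.* Put $G=-F-0.01$, so that $G\le0.045$ and
$$d-1.5=0.9B-G-0.51(1-A).$$
Define $\Phi=t-0.9/G$ where $G>0$, and $\Phi=-\infty$ elsewhere. Where $G>0$,
$$G''=-\Omega^2(G+0.01)-(\Omega^2-\omega^2)f\cos\omega t\le-\Omega^2G .$$
Hence $\Phi''\le-0.9\,\Omega^2/G\le-20\,\Omega^2$.

The function $G$ changes sign and is a trigonometric polynomial of degree $N$. So the graph of $\Phi$ consists of between $1$ and $N$ concave arches per period. The running maximum of $\Phi$ rises by $T$ per period. Therefore some arch, with maximum $m$ at a time $t_m$, exceeds all earlier arches by at least $T/N=\Delta$. Set
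$$J=[m-\Delta+0.48,\ m-0.02].$$

*Step 2: first contact.* Let $\psi=u+\tau\in J$, and let $t_c$ be the first time after $t_1$ at which $d=1.5$. Up to this time $A=1-o(1)$.

Contact requires $Y\ge20-o(1)$, and hence $x>14$ by (8). For $x>14$, formula (8) and the equation for $Y$ give
$$0\le Y-x\le0.46,\qquad 0.99\le\dot Y\le1 .$$
So there is no contact while $\Phi<\psi-0.47$, and contact has occurred by the time $\Phi=\psi+0.01$.

Thus $t_c$ lies on the rising side of the chosen arch, with $m-\Delta\le\Phi(t_c)\le m-0.01$. The bound on $\Phi''$ gives
$$t_m-W\le t_c\le t_m,\qquad W=\Omega^{-1}\sqrt{\Delta/10},\qquad \Phi'(t_c)\ge0.6 .$$
At contact, whatever the value of $\chi_A$,
$$\dot d\le-\frac{G^2}{0.9}\,(\Phi'+\dot Y-1)+o(1)<0 .$$
Here $G$ is bounded below because $t_c\le t_1+L$. The crossing is therefore transversal.

*Step 3: a single switch.* Let $M=g\Omega+f\omega$, so that $M+2\varepsilon<0.38$. After $t_c$ the biomass $B$ decreases. While $\chi_A=0$ we have
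$$d(t_c+y)-1.5\le-(0.51-o(1))\frac{y}{1+y}+\min(My,2\varepsilon).$$
The right side is negative for all $y>0$, because $M+2\varepsilon<0.51$. So $\chi_A$ remains zero up to $t_1+\tau$, and $t_*=t_c$.

*Step 4: locking.* By (7),
$$\psi'=u'+\tau\in2\tau+\Lambda(\tau)+[\,t_m-W+z_-,\ t_m+z_+]+o(1).$$
Since $\varepsilon\le0.055$, we have $z_+-z_-<0.498$. The quantity $\Delta-W$ increases on $2\pi/5\le\Delta\le2\pi$, so
$$|J|-W-(z_+-z_-)>\Delta-W-0.998>0.18>\tfrac16 .$$
We can therefore choose $c$ so that $\psi'\in J+nT$ for all large $n$, all $\tau\in I_n$ and all $\sigma$. Iteration proves the locking.

With ramps of width $\delta\le e^{-\tau}$, the transversal crossing takes a time $o(1)$, so the same conclusion holds. The map $(\psi,\sigma)\mapsto(\psi'-nT,\sigma')$ is then a continuous map of $J\times[\frac34,\frac54]$ into itself. Brouwer's theorem gives a fixed point. Letting $\delta\to0$ as in Theorem 4 completes (a).

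*Step 5: the amplitude.* For an $nT$-periodic solution, integration by parts gives
$$Q_A=\frac1{\pi nf}\left|\int_{\rm period}\dot A\,e^{-i\omega t}dt\right|.$$
Apply Lemma 3 and Step 3 over one cycle. Up to an error $o(1)$ in $L^1$, the derivative $\dot A$ is the sum of $\ell'(t-u)$ and a term $-(1+t-t_c)^{-2}$ supported on $t>t_c$. The integral is therefore
$$Ue^{-i\omega u}-De^{-i\omega t_c}+o(1).$$
Setting $u'=u+nT$ in (7) gives $t_c-u=nT-\tau-\Lambda(\tau)-z+o(1)$. This proves (9).

*Step 6: the two sequences.* Write $2\tau+\Lambda(\tau)=nT+c'$ with $c'\in[c,c+\frac16]$. Then (9) becomes
$$(\pi nfQ_A)^2=U^2+|D|^2-2(-1)^nU|D|\cos\varphi_n+o(1),\tag{10}$$
$$\varphi_n=\arg D+\tfrac12\omega\Lambda(nT/2)+\omega(c'/2+z).$$
Here $D\ne0$: the weight $(1+x)^{-2}$ is strictly decreasing, so $\operatorname{Im}D<0$.

The last term of $\varphi_n$ lies in a fixed interval of length less than $0.59\,\omega$. This is less than $\pi$, since $\omega\le2.5$. The middle term tends to infinity in steps that tend to zero. Hence $\cos\varphi_n$ stays above a fixed positive number for arbitrarily long runs of $n$. It also stays below a fixed negative number for arbitrarily long runs. This proves (c). ∎

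Formula (9) bounds the response from both sides whenever $U\ne|D|$. At $\omega=0.5$ we have $U\approx0.6826$. Expressing $D$ through the sine and cosine integrals gives $D\approx0.5697-0.3363i$, so $|D|\approx0.6616$. On all sufficiently late intervals $I_n$, the locked periodic solutions therefore satisfy
$$\frac{0.02}{\pi nf}\le Q_A\le\frac{1.35}{\pi nf}.$$
This is the inverse-period law in two-sided form.

The two sequences arise from interference between the rise and the decay of a pulse. Increasing $n$ by one lengthens the pulse by about $T/2$, which reverses the relative sign of the two contributions. The logarithmic recovery times make this relative phase drift slowly.

## 4. Conclusion

The thresholds in these models make an explicit analysis possible. For one species they give a closed form for the limiting response and a proof of three resonances. They also identify the outer two as a fold and a cusp.

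For two species the thresholds reduce the delay dynamics to a return relation in two variables. This proves period adding for all large $n$. In the range of Theorem 5 it also proves the resonance intervals and their amplitude law. The logarithmic corrections to the period and the repeated exchange of the even and odd sequences are new predictions.

Several questions remain open. Our results are asymptotic, and we give no explicit thresholds for $f$, $N$ or $\tau$. We do not prove that the single species response has exactly three peaks. The locked pulse trains form a trapping set, but we do not prove that a single periodic orbit attracts them. At $g=0.1$ we obtain periodic solutions and the upper bound on $Q_A$, but not intervals of positive length. The plateaus that JRS found in $g$ at the short delay $\tau=1$ lie outside our analysis.

## References

an der Heiden, U., Mackey, M.C., 1982. The dynamics of production and destruction: analytic insight into complex behavior. J. Math. Biol. 16, 75–101.

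Blekhman, I.I., Landa, P.S., 2004. Conjugate resonances and bifurcations in nonlinear systems under biharmonical excitation. Int. J. Non-Linear Mech. 39, 421–426.

Bolduc-St-Aubin, S., Humphries, A.R., 2025. Seasonal forcing dominated dynamics of a piecewise smooth Ghil–Zaliapin–Thompson ENSO model. arXiv:2510.27084.

Borgogno, F., D'Odorico, P., Laio, F., Ridolfi, L., 2012. Stochastic resonance and coherence resonance in groundwater-dependent plant ecosystems. J. Theor. Biol. 293, 65–73.

Filippov, A.F., 1988. Differential Equations with Discontinuous Righthand Sides. Kluwer, Dordrecht.

Iannelli, L., Johansson, K.H., Jönsson, U.T., Vasca, F., 2006. Averaging of nonsmooth systems using dither. Automatica 42, 669–676.

Jeevarathinam, C., Rajasekar, S., Sanjuán, M.A.F., 2013. Vibrational resonance in groundwater-dependent plant ecosystems. Ecol. Complex. 15, 33–42. arXiv:1304.4170.

Keener, J.P., Hoppensteadt, F.C., Rinzel, J., 1981. Integrate-and-fire models of nerve membrane response to oscillatory input. SIAM J. Appl. Math. 41, 503–517.

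Landa, P.S., McClintock, P.V.E., 2000. Vibrational resonance. J. Phys. A 33, L433–L438.

Mallet-Paret, J., Nussbaum, R.D., 1986. Global continuation and asymptotic behaviour for periodic solutions of a differential-delay equation. Ann. Mat. Pura Appl. 145, 33–128.

Ridolfi, L., D'Odorico, P., Laio, F., 2006. Effect of vegetation–water table feedbacks on the stability and resilience of plant ecosystems. Water Resour. Res. 42, W01201.

Ridolfi, L., D'Odorico, P., Laio, F., 2007. Vegetation dynamics induced by phreatophyte–aquifer interactions. J. Theor. Biol. 248, 301–310.

Sanders, J.A., Verhulst, F., Murdock, J., 2007. Averaging Methods in Nonlinear Dynamical Systems, 2nd ed. Springer, New York.

Yang, J., Rajasekar, S., Sanjuán, M.A.F., 2024. Vibrational resonance: a review. arXiv:2403.06997.

Zames, G., Shneydor, N.A., 1976. Dither in nonlinear systems. IEEE Trans. Autom. Control 21, 660–667.
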